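\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\TV}{\mathrm{TV}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{The extreme Thouless effect in a dynamic network\\ of introverts and extroverts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the XIE model $m$ introverts cut random edges and $n$ extroverts add random edges, each at rate one. The model was conjectured to have an extreme Thouless effect: as $n\to\infty$, the stationary edge density jumps from $1$ to $0$ when $m$ passes $n$, and it is uniformly distributed when $m=n$. We prove this conjecture. A single extra introvert is enough, and brings the density down to $\sqrt{\log n/n}$. We prove a local limit theorem at $m=n$ and find the scaling function for $m-n=O(\sqrt n)$. We also determine the speed of convergence to equilibrium. For $m=n$ the density converges to reflected Brownian motion, the relaxation time is asymptotic to $n^3/\pi^2$, and the total variation distance has an explicit limit profile without cutoff. For $m=n+1$ there is cutoff at time $n^2$. The proofs use an exact symmetry of auxiliary gamma variables, diffusion approximation and monotone couplings.
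\end{abstract}

\section{Introduction}

The \emph{XIE model} (extreme introverts and extroverts) of Liu, Schmittmann and Zia \cite{LSZ} is a Markov chain on bipartite graphs. One class consists of $m$ \emph{introverts} and the other of $n$ \emph{extroverts}. Every vertex acts at rate one. An introvert acts by deleting one of its edges, chosen uniformly. An extrovert acts by joining itself to a uniformly chosen introvert that is not yet its neighbour. A vertex that has no such move does nothing. We write $\Delta=m-n$, we denote the number of edges by $X$, and we call $f=X/(mn)$ the \emph{density}.

A phase transition at which the order parameter jumps, but which also has the anomalous fluctuations of a critical point, is said to show a Thouless effect, after the inverse-square Ising chain \cite{Thouless}. Bar and Mukamel \cite{BM} call the effect \emph{extreme} if the jump and the fluctuations are as large as the range of the order parameter allows. The XIE model was conjectured in \cite{LGBSZ,BLSZ} to have this property. In its sharpest form the prediction is that, in the stationary state and as $m,n\to\infty$,
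\begin{equation}\label{conj}
f\to 1\ \text{ if } m<n,\qquad f\Rightarrow \mathcal U[0,1]\ \text{ if } m=n,\qquad f\to 0\ \text{ if } m>n .
\end{equation}

The stationary distribution was found in \cite{LSZ}. It is an Ising-type measure in which each spin takes part in interactions of all orders with its row and its column, and it has been studied by simulation and by mean field approximations. At $m=n$ the histogram of $f$ is a plateau, and the simulations of \cite{LGBSZ} placed the edge of the plateau at about $n^{-0.38}$. Bassler, Dhar and Zia \cite{BDZ} developed an approximate theory for large $n$. Zia, Zhang, Ezzatabadipour and Bassler \cite{ZZEB} gave a self-consistent mean field theory which fits the data, supports the conjecture and predicts that the edge is asymptotically at $\sqrt{2\log n/n}$. Correlations are studied in \cite{EZBZ}. As for the dynamics, it is observed in \cite{LGBSZ} that $X$ resembles a random walk between soft walls if $m=n$, and that otherwise it crosses its range at constant speed; a derivation of this speed is left open there. We know of no earlier proof of \eqref{conj} and of no rigorous result on the mixing time.

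\medskip

We prove \eqref{conj} together with its finite size corrections. If $m=n$, then uniformly in $s$
\begin{equation}\label{intro_llt}
n^2\,\Prob(X=s)=\Phi\Big(\frac{s}{n^{3/2}}\Big)^n\,\Phi\Big(\frac{n^2-s}{n^{3/2}}\Big)^n+o(1),
\end{equation}
where $\Phi$ is the standard normal distribution function. If $1\le\Delta=o(\sqrt n)$, then
\begin{equation}\label{intro_off}
f\sim\sqrt{\frac{\log(n/\Delta^2)}{n}}\qquad\text{in probability.}
\end{equation}
We also show that the dynamics changes as abruptly as the stationary state. For $\Delta=0$ the chain mixes on the timescale $n^3$, and we find the limit of the total variation distance and the asymptotics of the spectral gap. For $1\le \Delta\le n^{1/25}$ it has cutoff at time $mn/\Delta$.

\medskip

The proofs rest on three observations.
\begin{itemize}
\item If a gamma variable is attached to each vertex, the edges become conditionally independent. This use of Euler's integral is classical for closed queueing networks \cite{MM}. Here it reveals a translation symmetry, and with it a statistic that is \emph{exactly} uniform when $m=n$. This statistic is close to $f$.
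\item Idle vertices occur only when $f$ is close to $0$ or $1$. Elsewhere $X$ is a random walk with drift $-\Delta$.
\item In the natural coupling of two copies of the chain, the number of disagreements dies out at least as fast as a critical branching process.
\end{itemize}

At $m=n$ two timescales are present. A single edge is refreshed in time of order $n$, while the density needs time of order $n^3$ to move. We show that everything except the density is forgotten in time $o(n^3)$. To do so we freeze the degrees over short intervals and treat the edges as independent, as is done for a multigraph chain in \cite{Rath}. The plan of coupling the order parameter first and the configuration afterwards is familiar from the mean field Ising model \cite{LLP}.

\medskip

Section \ref{sec_notation} contains the definitions, the precise statements and some heuristics.

Section \ref{sec_gamma} develops the gamma representation of the stationary state.

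Section \ref{sec_bounds} collects the estimates on couplings and degrees needed for the dynamics.

Sections \ref{sec_pf1} and \ref{sec_pf2} prove the two theorems on the stationary state, which contain \eqref{intro_llt} and \eqref{intro_off}.

Sections \ref{sec_pf3} and \ref{sec_pf4} prove the two theorems on the dynamics.

\section{Notation, definitions, theorems}\label{sec_notation}

We define the chain in Subsection \ref{ss_model} and the limit objects in Subsection \ref{ss_aux}. The theorems are stated in Subsection \ref{ss_thm}.

All limits are taken as $n\to\infty$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $o(n^{-a})$ for every $a$. The symbols $O_P$ and $o_P$ have their usual meaning of orders in probability.

\subsection{The XIE model}\label{ss_model}

The state space is $\Omega=\{0,1\}^{m\times n}$, ordered entrywise. Rows are introverts and columns are extroverts. (In \cite{LSZ} edges within a class are allowed, but they freeze after a finite time, and our chain is what remains.) For $A\in\Omega$ let
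\[
k_i=\sum_jA_{ij},\qquad p_j=\sum_i(1-A_{ij}),\qquad X=\sum_ik_i=mn-\sum_jp_j .
\]
In the continuous-time chain $A(t)$, an entry $A_{ij}=1$ turns into $0$ at rate $1/k_i$, and an entry $A_{ij}=0$ turns into $1$ at rate $1/p_j$. One unit of time corresponds to $m+n$ steps of the discrete-time chain of \cite{LSZ}. We write $\cL$ for the generator, $P_t$ for the semigroup, and $f(t)$, $k_i(t)$, etc.\ for functions of $A(t)$.

Detailed balance holds with respect to
\begin{equation}\label{stat}
\mu(A)=\frac1Z\prod_{i=1}^m k_i!\prod_{j=1}^n p_j!\,.
\end{equation}
We denote the spectral gap of $-\cL$ by $\gap$, and put
\[
d(t)=\max_{A}\|P_t(A,\cdot)-\mu\|_{\TV}.
\]

The numbers of idle introverts and extroverts are $C_I=\#\{i:k_i=0\}$ and $C_E=\#\{j:p_j=0\}$. Then
\begin{equation}\label{Xrates}
X\to X+1\ \text{ at rate } n-C_E,\qquad X\to X-1\ \text{ at rate } m-C_I .
\end{equation}
Transposing $A$ and exchanging $0$ with $1$ swaps the two classes and replaces $f$ by $1-f$. We therefore assume $\Delta\ge0$ throughout.

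\subsection{Auxiliary functions and processes}\label{ss_aux}

Let $\varphi=\Phi'$. The ratio $\varphi/\Phi$ is a decreasing bijection from $\mathbb R$ onto $(0,\infty)$, so we may define
\begin{equation}\label{Psi}
\Psi(\lambda)=\theta+\lambda,\qquad\text{where }\ \frac{\varphi(\theta)}{\Phi(\theta)}=\lambda .
\end{equation}
A normal variable with mean $\theta$ and variance $1$, conditioned to be positive, has density $\lambda$ at zero and mean $\Psi(\lambda)$. The function $\Psi$ is positive and continuous, and $\Psi(\lambda)\sim\sqrt{2\log(1/\lambda)}$ as $\lambda\to0$.

By \emph{reflected Brownian motion} we mean the diffusion on $[0,1]$ with generator $g\mapsto g''$ and Neumann boundary conditions. Its transition density is
\[
\rho_t(a,b)=1+2\sum_{\nu\ge1}e^{-\pi^2\nu^2t}\cos(\pi\nu a)\cos(\pi\nu b).
\]
Let $\delta_a(t)=\frac12\int_0^1|\rho_t(a,b)-1|\,db$. The function $\rho_t(0,\cdot)$ is even and $2$-periodic, and $\rho_t(a,b)$ is the average of $\rho_t(0,b-a)$ and $\rho_t(0,b+a)$. Hence
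\begin{equation}\label{profile}
\max_a\delta_a(t)=\delta_0(t)=\int_0^1\Big|\sum_{\nu\ge1}e^{-\pi^2\nu^2t}\cos(\pi\nu b)\Big|\,db .
\end{equation}

\subsection{Statements of the theorems}\label{ss_thm}

The first two theorems concern the stationary state. Together with the symmetry between the two classes they give \eqref{conj}.

\begin{theorem}\label{thm1}
Let $m=n$. Under $\mu$ the density $f$ converges in distribution to $\mathcal U[0,1]$. Moreover
\[
\max_{0\le s\le n^2}\Big|\,n^2\mu(X=s)-\Phi\Big(\frac{s}{n^{3/2}}\Big)^n\Phi\Big(\frac{n^2-s}{n^{3/2}}\Big)^n\Big|\to0 .
\]
\end{theorem}

The function $\Phi(z)^n$ rises from $0$ to $1$ near $z=\sqrt{2\log n}$. So the edge of the plateau is at the place predicted in \cite{ZZEB}, and its shape is the Gumbel distribution function.

\begin{theorem}\label{thm2}
\begin{enumerate}[(i)]
\item If $1\le\Delta=O(\sqrt n)$, then under $\mu$
\[
\frac{\sqrt n\,f}{\Psi(\Delta/\sqrt n)}\to1\qquad\text{in probability.}
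\]
\item We have $\sup_{m>n}\E_\mu f\to0$.
\end{enumerate}
\end{theorem}

The following heuristic picture explains both theorems. The degrees $k_i$ fluctuate by about $\sqrt n$ around a common level. If $m=n$, all levels are equally likely, as long as no degree is pushed out of $[0,n]$. This constraint produces the two factors in Theorem \ref{thm1}. If $m>n$, then \eqref{Xrates} forces about $\Delta$ introverts to be idle. The degree law is then a truncated normal law with mass $\Delta/n$ at zero, and this determines its mean. Truncated degree laws of this kind also appear in the mean field theories \cite{LGBSZ,BDZ}.

\medskip

The other two theorems concern the dynamics.

\begin{theorem}\label{thm3}
Let $m=n$, and start the chain from states $A_n$ with $f(A_n)\to a\in[0,1]$.
\begin{enumerate}[(i)]
\item The process $(f(tn^3))_{t\ge0}$ converges in the Skorohod space to reflected Brownian motion started from $a$.
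\item For every $t>0$ we have $\|P_{tn^3}(A_n,\cdot)-\mu\|_{\TV}\to\delta_a(t)$. In particular $d(tn^3)\to\delta_0(t)$.
\item We have $n^3\,\gap\to\pi^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm4}
Let $1\le\Delta\le n^{1/25}$ and $T=mn/\Delta$.
\begin{enumerate}[(i)]
\item If the chain starts from the complete bipartite graph, then in probability
\[
\sup_{t\le3T}|f(t)-(1-t/T)_+|\to0 .
\]
\item For every $\varepsilon\in(0,1)$ we have $d((1-\varepsilon)T)\to1$ and $d((1+\varepsilon)T)\to0$.
\end{enumerate}
\end{theorem}

Part (i) is the constant speed seen in \cite{LGBSZ}. The exponent $1/25$ comes from our estimates, and we do not claim that it is optimal.

\section{A gamma representation of the stationary state}\label{sec_gamma}

This section extends $\mu$ by one continuous variable per vertex. Lemma \ref{lem_rep} lists the exact properties of the extension. Lemmas \ref{lem_conc} and \ref{lem_gauss} show that the new variables are concentrated and nearly normal.

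Let $A$ have law $\mu$. Given $A$, let $x_1,\dots,x_m,y_1,\dots,y_n$ be independent gamma variables with unit scale, where $x_i$ has shape parameter $k_i+1$ and $y_j$ has shape parameter $p_j+1$. Put
\[
u=\min_ix_i,\quad v=\min_jy_j,\quad S=u+v,\quad \bar x=\frac1m\sum_ix_i,
\]
\[
\sigma=\big((x_i-u)_{i\le m},\,(y_j-v)_{j\le n},\,S\big).
\]
All the sums $x_i+y_j$ are functions of $\sigma$.

\begin{lemma}\label{lem_rep}
\begin{enumerate}[(i)]
\item Given $(x,y)$, the entries $A_{ij}$ are independent, with means $x_i/(x_i+y_j)$.
\item Given $y$, the $x_i$ are i.i.d.\ with density $h_y(\xi)\propto e^{-\xi}\prod_j(\xi+y_j)$ on $[0,\infty)$. The same holds with $x$ and $y$ exchanged.
\item Given $\sigma$, the variable $u$ has density proportional to $e^{-\Delta u}$ on $(0,S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The factorials in \eqref{stat} cancel the normalizing constants of the gamma densities. So the joint density of $(A,x,y)$ is
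\[
\frac1Z\,e^{-\sum x_i-\sum y_j}\prod_{i,j}x_i^{A_{ij}}y_j^{1-A_{ij}} .
\]
This gives (i). Summing over $A$, we see that $(x,y)$ has density
\[
\frac1Z\,e^{-\sum x_i-\sum y_j}\prod_{i,j}(x_i+y_j),
\]
which gives (ii).

Once the positions of the two minima are fixed, the map $(x,y)\mapsto(\sigma,u)$ is linear and injective. For fixed $\sigma$ the variable $u$ ranges over $(0,S)$ and the product does not depend on it. Moreover $\sum x_i+\sum y_j$ equals $\Delta u$ plus a function of $\sigma$. This gives (iii).
\end{proof}

In the rest of this section $0\le\Delta=O(\sqrt n)$. We write $w=\sqrt n\log n$.

\begin{lemma}\label{lem_conc}
W.o.p.\ we have
\[
\max_ix_i-u\le w,\quad \max_jy_j-v\le w,\quad S=n+O(w),\quad X=m\bar x+O(n\log n).
\]
\end{lemma}

\begin{proof}
By Bernstein's inequality, a gamma variable with shape parameter $a$ lies within $\sqrt a\log n+\log^2n$ of $a$ w.o.p. Applying this given $A$, we find that w.o.p.\ all $x_i$ and $y_j$ are at most $2n$, that the last assertion holds, and that
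\begin{equation}\label{total}
\sum x_i+\sum y_j=mn+O(n\log n).
\end{equation}

Condition on $y$ with $\max y_j\le2n$ and on the event $\max x_i\le2n$. The $x_i$ are still i.i.d., and on $[0,2n]$
\[
(\log h_y)''(\xi)=-\sum_j(\xi+y_j)^{-2}\le-\frac1{16n}.
\]
If a variable $\xi$ has a density $h$ on an interval with $(\log h)''\le-c$, then $\Prob(|\xi-\E\xi|>t)\le2e^{-ct^2/2}$, see \cite{Ledoux}. Taking $t=w/2$ gives the first assertion, and the second is proved in the same way.

The left side of \eqref{total} is now $nS+\Delta u+O(nw)$. Since $u\le 2n$ and $\Delta=O(\sqrt n)$, the third assertion follows.
\end{proof}

Define $\theta=\theta(y)$ as the unique solution of
\[
\sum_j\frac1{\theta\sqrt n+y_j}=1,\qquad \theta\sqrt n>-v .
\]
The numbers $a_j=\theta\sqrt n+y_j$ have harmonic mean $n$. Therefore
\begin{equation}\label{aj}
|a_j-n|\le w\quad\text{for all $j$, whenever }\max_jy_j-v\le w .
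\end{equation}
Let $\zeta_i=x_i/\sqrt n-\theta$.

\begin{lemma}\label{lem_gauss}
Fix $M\ge1$ and condition on $y$ with $\max_jy_j-v\le w$. The following estimates are uniform in $y$.
\begin{enumerate}[(i)]
\item If $\theta<-M$, then $\sqrt n\,h_y(0)\ge M/2$ for large $n$.
\item If $\theta\ge-M$ and $\lambda=\varphi(\theta)/\Phi(\theta)$, then
\[
\sqrt n\,h_y(0)=(1+O(n^{-1/3}))\lambda+o(1/n),\qquad \bar x/\sqrt n=\Psi(\lambda)+O_P(n^{-1/3}).
\]
\item If $\theta\ge\log n$, then uniformly in $z\in\mathbb R$
\[
\Prob(\zeta_1<-z\mid y)=(1+O(n^{-1/3}))(1-\Phi(z))+o(1/n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The density of $\zeta_1$ is proportional to $e^{\psi(z)}$ on $z\ge-\theta$, where
\[
\psi(z)=\sum_j\log\Big(1+\frac{z\sqrt n}{a_j}\Big)-z\sqrt n .
\]
The function $\psi$ is concave and $\psi(0)=\psi'(0)=0$. By \eqref{aj} we have $\psi''(z)=-1+O(w/n)$ for $|z|\le\log n$. Hence
\[
\psi(z)=-\frac{z^2}2+O(n^{-1/3})\ \text{ if }|z|\le\log n,\qquad
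\psi(z)\le-\frac{|z|\log n}3\ \text{ if }|z|>\log n,
\]
where the second bound follows from the first by concavity.

Let $\theta\ge-M$. The density of $\zeta_1$ is then $(1+O(n^{-1/3}))\varphi(z)/\Phi(\theta)$ on the part of its support where $|z|\le\log n$, and it is $O(n^{-|z|/3})$ elsewhere. This gives (iii) and the first part of (ii). It also shows that $\zeta_1$ has mean $\lambda+O(n^{-1/3})$ and bounded variance, which gives the second part of (ii).

If $\theta<-M$, then $\psi'\le\psi'(M)\le-M/2$ on the whole support. Thus $h_y(\xi)\le h_y(0)e^{-M\xi/(2\sqrt n)}$, and (i) follows by integration.
\end{proof}

\section{Bounds on couplings and degrees}\label{sec_bounds}

This section provides two tools for the dynamics. Lemma \ref{lem_coup} controls the disagreements between two copies of the chain. Lemma \ref{lem_deg} shows that the density controls all the degrees, whatever the initial state.

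\medskip

Give each entry $(i,j)$ two Poisson processes of unit intensity on $[0,\infty)\times[0,1]$, all independent. We call their points \emph{cutting marks} and \emph{linking marks}. A cutting mark $(t,z)$ turns $A_{ij}=1$ into $0$ at time $t$ if $z\le1/k_i$. A linking mark $(t,z)$ turns $A_{ij}=0$ into $1$ if $z\le1/p_j$. Using the same marks for all initial states gives a coupling. It preserves the order, since $A\le B$ implies $k_i(A)\le k_i(B)$ and $p_j(A)\ge p_j(B)$.

Let $D$ be the Hamming distance of $A$ and $B$. For a row or column $\ell$, let $D_\ell^{\pm}$ be the number of its entries with $A_{ij}-B_{ij}=\pm1$. Put
\[
R=\sum_\ell\min(D_\ell^+,D_\ell^-),
\]
where the sum runs over all rows and columns.

\begin{lemma}\label{lem_coup}
Let $A(t)$ and $B(t)$ be coupled as above.
\begin{enumerate}[(i)]
\item We have $\Prob(A(t)\ne B(t))\le nD(0)/t$.
\item If $m=n$, then the drift of $D$ is at most $-2R/n$.
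\end{enumerate}
\end{lemma}

\begin{proof}
(i) The entrywise minimum and maximum of the two initial states are also at distance $D(0)$, and they enclose both states. So we may assume $A(0)\le B(0)$.

Then $D=X(B)-X(A)$ jumps by $\pm1$. By \eqref{Xrates} its drift is
\[
C_I(B)-C_I(A)+C_E(A)-C_E(B)\le0,
\]
so its upward rate is at most its downward rate. The downward rate is at least $D/n$, because each edge of $B$ is cut at rate at least $1/n$.

Let $g(s,D)=(s/(s+n))^D$, with $0^0=1$. This function is decreasing and convex in $D$. For fixed $s$ its drift is therefore at least
\[
\frac Dn\big(g(s,D+1)-2g(s,D)+g(s,D-1)\big)=\partial_sg(s,D).
\]
Thus $g(t-s,D(s))$, $0\le s\le t$, is a submartingale, and
\[
\Prob(D(t)=0)\ge g(t,D(0))\ge1-nD(0)/t .
\]

(ii) Consider the cutting marks in row $i$, and suppose by symmetry that $k_i(A)\ge k_i(B)$. If $k_i(B)=0$, then $D_i^-=0$ and these marks can only decrease $D$. Otherwise let $c$ be the number of common edges in the row, so that $k_i(A)=c+D_i^+$ and $k_i(B)=c+D_i^-$. The contribution to the drift is
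\[
-\frac{D_i^+}{k_i(A)}-\frac{D_i^-}{k_i(B)}+c\Big(\frac1{k_i(B)}-\frac1{k_i(A)}\Big)
=-\frac{2D_i^-}{k_i(B)}\le-\frac2n\min(D_i^+,D_i^-).
\]
The linking marks in a column are treated in the same way.
\end{proof}

We will bound the degrees by comparison with a biased random walk.

\begin{lemma}\label{lem_walk}
Let $\beta\in[n^{-1/4},1]$ and $N>0$, and let $\cT$ be a predictable set of times. Let $Y\ge0$ be an integer-valued process with jumps $\pm1$. Suppose that its downward rate is at most $1$, and that its upward rate is at least $1+\beta$ whenever $t\in\cT$ and $Y(t-)<N$. Then w.o.p., for all intervals $(s,t]\subset\cT\cap[0,n^4]$,
\[
Y(t)\ge\min\{\beta(t-s)/2,\,N\}-\beta^{-1}\log^2n .
\]
\end{lemma}

\begin{proof}
By thinning and adding independent clocks, construct a random walk $W$ with upward rate $1+\beta$ and downward rate $1$ that has the following two properties. Every downward jump of $Y$ is a downward jump of $W$. Every upward jump of $W$ at a time $t\in\cT$ with $Y(t-)<N$ is an upward jump of $Y$.

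The process $\exp\big(-\frac\beta4(W(t)-\beta t/2)\big)$ is a supermartingale. Apply the maximal inequality from time $0$ and from each of the first $3n^4$ upward jumps of $W$. We find that w.o.p.
\[
W(t)-W(s)\ge\beta(t-s)/2-\beta^{-1}\log^2n\qquad\text{for all }s\le t\le n^4 .
\]
If $Y<N$ throughout $[s,t]$, use this bound on $[s,t]$. If $Y(t)\ge N$, there is nothing to prove. Otherwise use the bound from just before the last jump that takes $Y$ below $N$.
\end{proof}

\begin{lemma}\label{lem_deg}
Let $0\le\Delta=O(\sqrt n)$ and $\eta\in[n^{-1/5},1/10]$. Uniformly in the initial state, the following hold w.o.p.\ for all $0\le s\le t\le n^4$.
\begin{enumerate}[(i)]
\item If $f\ge\eta$ on $[s,t]$, then for all $i$
\[
k_i(t)\ge\min\{\eta(t-s)/4,\ \eta n/8\}-2\eta^{-1}\log^2n .
\]
If $f\le1-\eta$ on $[s,t]$, then all $p_j(t)$ satisfy the same bound.
\item If $f\le\eta$ on $[s,t]$ and $t-s\ge3n$, then $m-p_j(t)\le2\sqrt\eta\,n$ for all $j$.
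\item Let $t\ge\sqrt n$. If $C_I(t)>0$, then $f(t)<2n^{-1/5}$. If $C_E(t)>0$, then $f(t)>1-2n^{-1/5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $k_i$ and $p_j$ decrease at rate at most $1$. By the Cauchy--Schwarz inequality their upward rates satisfy, for $k_i<n$ and $p_j<m$ respectively,
\begin{equation}\label{uprates}
r_i:=\sum_{j:A_{ij}=0}\frac1{p_j}\ge\frac{(n-k_i)^2}{mn-X},\qquad
\sum_{i:A_{ij}=1}\frac1{k_i}\ge\frac{(m-p_j)^2}{X}.
\end{equation}

(i) If $f\ge\eta$ and $k_i<\eta n/8$, then for large $n$
\[
r_i\ge\frac nm\cdot\frac{(1-\eta/8)^2}{1-\eta}\ge1+\frac\eta2 .
\]
Apply Lemma \ref{lem_walk} with $\beta=\eta/2$ and $N=\eta n/8$. The proof for $p_j$ is the same.

(ii) If $f\le\eta$ and $m-p_j>\frac32\sqrt\eta\,n$, then the upward rate of $p_j$ is at least $2$. Apply Lemma \ref{lem_walk} with $\beta=1$ and $N=m-\frac32\sqrt\eta\,n$.

(iii) By \eqref{Xrates}, w.o.p.\ $f$ varies by $O(n^{-1/2})$ on every subinterval of $[0,n^4]$ of length $\sqrt n$. Now use (i) with $\eta=n^{-1/5}$ and $s=t-\sqrt n$. The resulting lower bound is positive for large $n$.
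\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec_pf1}

Here $m=n$. We first prove weak convergence. We then express $\mu(X=s)$ through the idle vertices, which reduces the local limit theorem to a statement about the minimum of the $x_i$.

\medskip

By Lemma \ref{lem_rep} (iii), the ratio $U=u/S$ is uniform on $[0,1]$. By Lemma \ref{lem_conc} we have $f=U+O(w/n)$ w.o.p. This proves the first assertion.

In stationarity the flows between $\{X=s'\}$ and $\{X=s'+1\}$ are equal (this balance is also used in \cite{ZZEB}). By \eqref{Xrates} this means
\[
\E(n-C_E;\,X=s')=\E(n-C_I;\,X=s'+1).
\]
Summing over $-1\le s'\le s-1$ gives
\begin{equation}\label{flux}
n\,\mu(X=s)=\E(C_I;\,X\le s)-\E(C_E;\,X<s).
\end{equation}

Given $\sigma$, let $A^\circ\in\Omega$ have independent entries with means $(x_i-u)/(x_i+y_j)$. We claim that for every $g:\Omega\to[0,1]$
\begin{equation}\label{palm}
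\E\big(C_I\,g(A)\big)=\E\big(g(A^\circ)/S\big).
\end{equation}
Note first that $k_i+p_j\ge1$. So, given $A$, the sum $x_i+y_j$ is a gamma variable with shape parameter at least $3$. Therefore
\begin{equation}\label{Sinv}
\E S^{-2}\le\sum_{i,j}\E(x_i+y_j)^{-2}\le n^2 .
\end{equation}

Keep $n$ fixed, and compute the limit of $\varepsilon^{-1}\E(g(A);u\le\varepsilon)$ as $\varepsilon\to0$ in two ways. We have $\Prob(u\le\varepsilon\mid A)=C_I\varepsilon+O(\varepsilon^2)$, which yields the left side of \eqref{palm}. On the other hand, given $\sigma$, the variable $u$ is uniform on $(0,S)$. By Lemma \ref{lem_rep} (i), $\E(g(A)\mid\sigma,u)$ is continuous in $u$ and equals $\E(g(A^\circ)\mid\sigma)$ at $u=0$. Dominated convergence, with the bound $1/S$, yields the right side of \eqref{palm}.

Lemma \ref{lem_conc} and \eqref{Sinv} imply $\E|n/S-1|\to0$. So \eqref{palm} gives, uniformly in $s$,
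\begin{equation}\label{palm2}
n\,\E C_I\to1,\qquad n\,\E(C_I;\,X\le s)=\Prob(X(A^\circ)\le s)+o(1).
\end{equation}

\medskip

Next we find the law of $X(A^\circ)$. Given $\sigma$, its variance is at most $n^2$. By Lemma \ref{lem_conc} its conditional mean is w.o.p.
\[
\sum_{i,j}\frac{x_i-u}{x_i+y_j}=n(\bar x-u)(1+O(w/n))=n(\bar x-u)+O(n\log^2n).
\]
By \eqref{aj} and Lemma \ref{lem_conc} we have $\theta\sqrt n=nU+O(w)$ w.o.p. Hence $\theta\ge\log n$ with probability tending to one, and Lemma \ref{lem_gauss} (ii) gives $\bar x/\sqrt n=\theta+O_P(n^{-1/3})$. Consequently
\begin{equation}\label{max}
n^{-3/2}X(A^\circ)=\max_i(-\zeta_i)+O_P(n^{-1/3}).
\end{equation}

Given $y$, the $\zeta_i$ are i.i.d. By Lemma \ref{lem_gauss} (iii),
\[
\Prob\big(\max_i(-\zeta_i)\le z\big)=\Phi(z)^n+o(1)
\]
uniformly in $z$. Indeed, if $n(1-\Phi(z))\le\log n$, then the error in each of the $n$ factors is $o(1/n)$, and otherwise both sides are $o(1)$. The derivative of $\Phi^n$ is $O(\sqrt{\log n})$, so the error term in \eqref{max} is negligible.

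Put $F(s)=\Phi(s/n^{3/2})^n$. From \eqref{palm2} and the symmetry between the two classes we obtain
\[
n\,\E(C_I;X\le s)=F(s)+o(1),\qquad n\,\E(C_E;X<s)=1-F(n^2-s)+o(1).
\]
Now \eqref{flux} gives $n^2\mu(X=s)=F(s)+F(n^2-s)-1+o(1)$. For every $s$, one of the numbers $F(s)$ and $F(n^2-s)$ is at least $F(n^2/2)=1-o(1)$. So the right side equals $F(s)F(n^2-s)+o(1)$, uniformly in $s$. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec_pf2}

We compare two descriptions of the law of $u$, given by parts (ii) and (iii) of Lemma \ref{lem_rep}. The comparison determines $h_y(0)$, and hence $\theta$.

\medskip

Let $1\le\Delta=O(\sqrt n)$ and fix $t>0$. Since $\Delta S\to\infty$ in probability, Lemma \ref{lem_rep} (iii) gives
\begin{equation}\label{uexp}
\Prob(u>t/\Delta)\to e^{-t}.
\end{equation}
In particular $u=O_P(1)$. By Lemma \ref{lem_conc}, with probability tending to one $y_j=n+O(w)$ for all $j$. For such $y$ we have $(\log h_y)'=O(w/n)$ on $[0,t]$. Writing $\Lambda=m\,h_y(0)/\Delta$, we get
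\[
\Prob(u>t/\Delta\mid y)=\Big(1-(1+o(1))\frac{t\Lambda}m\Big)^m=e^{-t\Lambda}+o(1),
\]
uniformly over these $y$. By \eqref{uexp}, $\E e^{-t\Lambda}\to e^{-t}$ for every $t>0$. So $\Lambda\to1$ in probability, that is,
\[
\sqrt n\,h_y(0)=(1+o_P(1))\,\Delta/\sqrt n .
\]

Since $\Delta/\sqrt n$ is bounded, Lemma \ref{lem_gauss} (i) gives an $M$ such that $\Prob(\theta\ge-M)\to1$. Lemma \ref{lem_gauss} (ii) then gives $\lambda=(1+o_P(1))\Delta/\sqrt n$. Together with Lemma \ref{lem_conc} it also gives
\[
\sqrt n\,f=\Psi(\lambda)+o_P(1).
\]
The function $\Psi$ is positive and continuous, and $\Psi(\lambda)\sim\sqrt{2\log(1/\lambda)}$ at zero. This proves (i).

\medskip

For (ii), let $m>n+1$. Run the chain with $m$ rows and the chain with $n+1$ rows from the empty graph, using the same marks in the first $n+1$ rows. The extra rows can only increase the $p_j$. Hence the first $n+1$ rows of the larger chain stay below the smaller chain at all times. The rows are exchangeable under $\mu$, so $\E_\mu f$ is at most its value for $m=n+1$. That value tends to zero by (i). \qed

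\section{Proof of Theorem \ref{thm3}}\label{sec_pf3}

Here $m=n$. Subsection \ref{ss_diff} proves the diffusion limit. Subsection \ref{ss_forget} shows that two states with nearly equal densities can be coupled quickly. Subsection \ref{ss_tv} combines the two facts.

\subsection{Evolution of the density}\label{ss_diff}

For smooth $g$, Taylor's formula and \eqref{Xrates} give
\begin{equation}\label{gen}
n^3\cL g(f)=g''(f)+n(C_I-C_E)\,g'(f)+O\Big(\frac1{n^2}+\frac{C_I+C_E}n\Big).
\end{equation}
Let
\[
f_n(t)=f(tn^3),\qquad I_n(t)=n\int_0^t(C_I+C_E)(sn^3)\,ds .
\]
The times $s\le n^{-5/2}$ contribute at most $2n^{-1/2}$ to $I_n(t)$. The exceptional event of Lemma \ref{lem_deg} contributes $o(1)$ to $\E I_n(t)$. Apart from these, Lemma \ref{lem_deg} (iii) shows that $C_I$ vanishes unless $f<2n^{-1/5}$, and that $C_E$ vanishes unless $f>1-2n^{-1/5}$.

First take $g(z)=z(1-z)$. Dynkin's formula and \eqref{gen} give
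\[
\tfrac14\ge-2t+\tfrac12\E I_n(t)-o(1),
\]
so $\E I_n(t)$ is bounded in $n$.

Next take $g(z)=\cos(\pi\nu z)$ with $\nu\ge1$. Within $2n^{-1/5}$ of the endpoints we have $g'=O(n^{-1/5})$. Hence
\[
g(f_n(t))-\int_0^tg''(f_n(s))\,ds
\]
is a martingale plus an error whose supremum over any bounded interval tends to zero in $L^1$. The martingale has jumps $O(n^{-2})$, and its predictable quadratic variation grows at a bounded rate.

The case $\nu=1$ shows that $\cos(\pi f_n)$ is tight with continuous limits, and hence so is $f_n$. For any limit $f_\infty$ and every $\nu$, the process $e^{\pi^2\nu^2t}\cos(\pi\nu f_\infty(t))$ is a martingale. Cosine moments determine a law on $[0,1]$, so $f_\infty$ is the Markov process with transition density $\rho_t$. This proves (i).

\subsection{Only the density is remembered}\label{ss_forget}

\begin{lemma}\label{lem_forget}
Fix $\varepsilon\in(0,1/5)$ and $\tau>0$. Uniformly over states $A,B$ whose densities lie in $[\varepsilon,1-\varepsilon]$ and differ by at most $\varepsilon$,
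\[
\|P_{\tau n^3}(A,\cdot)-P_{\tau n^3}(B,\cdot)\|_{\TV}\le\varepsilon/\tau+o(1).
\]
\end{lemma}

\begin{proof}
We use the coupling of Section \ref{sec_bounds}. By Lemma \ref{lem_coup} (i), applied from time $n^2$, it suffices to show
\begin{equation}\label{ham}
\E D(n^2)\le(\varepsilon+o(1))\,n^2 .
\end{equation}
Part (i) of the theorem, applied along subsequences, shows that both densities change by $o_P(1)$ during $[0,n^2]$. Let $c=\varepsilon/20$. By Lemma \ref{lem_deg} (i) with $\eta=\varepsilon/2$, with probability tending to one all $k_i$ and $p_j$ of both chains are at least $cn$ during $[n,n^2]$.

Fix $\gamma\in(0,1)$. Call a pair $(A,B)$ \emph{split} if all its $k_i$ and $p_j$ are at least $cn$, and
\[
\sum_i\big(k_i(A)-k_i(B)\big)_+\ge\gamma n^2,\qquad \sum_i\big(k_i(B)-k_i(A)\big)_+\ge\gamma n^2 .
\]
We claim that there is $c'=c'(c,\gamma)>0$ such that, from any split pair and for large $n$,
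\begin{equation}\label{claimR}
\E\int_0^nR(t)\,dt\ge c'n^3 .
\end{equation}

Put $\beta=\min(c/2,\gamma/8)$ and $\kappa=\beta c/8$. Call a mark $(t,z)$ \emph{relevant} if $t\le\kappa n$ and $z\le2/(cn)$. The number of relevant marks in a row or column is Poisson with mean $\beta n/2$, so w.o.p.\ all these numbers are at most $\beta n$. On this event, induction over the marks shows that up to time $\kappa n$ only relevant marks act, and every $k_i$ and $p_j$ stays within $\beta n$ of its initial value.

At least $\gamma n/2$ rows satisfy $k_i(A)-k_i(B)\ge\gamma n/2$ at time $0$. For such a row the interval
\[
J_i=\Big(\frac1{k_i(A)-\beta n},\ \frac1{k_i(B)+\beta n}\Big],
\]
defined by the initial degrees, has length at least $\gamma/(4n)$. Consider the event that the entry $(i,j)$ has exactly two relevant marks, namely
\begin{itemize}
\item a linking mark with $z\le1/n$ in the first third of $[0,\kappa n]$, and
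\item a cutting mark with $z\in J_i$ in the second third.
\end{itemize}
These events are independent, and their probabilities are at least some $c_1=c_1(c,\gamma)>0$. After the first mark the entry equals $1$ in both chains. The second mark acts in $B$ but not in $A$. So $A_{ij}-B_{ij}=1$ throughout the last third.

The same argument applies with $A$ and $B$ exchanged. Hence w.o.p.\ every column has at least $c_1\gamma n/4$ disagreements of each sign throughout the last third. This proves \eqref{claimR}.

By Lemma \ref{lem_coup} (ii), the function $\E D(t)$ is nonincreasing and $\int_0^\infty\E R(t)\,dt\le n^3/2$. By the Markov property and \eqref{claimR},
\[
c'n^3\int_0^\infty\Prob(\text{split at time }s)\,ds\le n\int_0^\infty\E R(t)\,dt\le n^4/2 .
\]
So there is a deterministic $s\in[n,n^2]$ with $\Prob(\text{split at time }s)=O(1/n)$ and $\E R(s)=O(n)$.

We always have $D\le\sum_i|k_i(A)-k_i(B)|+2R$. If the degree bounds hold and the pair is not split, then
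\[
\sum_i|k_i(A)-k_i(B)|\le|X(A)-X(B)|+2\gamma n^2 .
\]
Thus $\E D(n^2)\le\E D(s)\le(\varepsilon+2\gamma+o(1))n^2$. As $\gamma$ is arbitrary, \eqref{ham} follows.
\end{proof}

\subsection{Total variation distance and spectral gap}\label{ss_tv}

Projecting onto $f$, and using part (i) and Theorem \ref{thm1}, we get
\[
\liminf\|P_{tn^3}(A_n,\cdot)-\mu\|_{\TV}\ge\delta_a(t).
\]

For the upper bound, fix $\tau\in(0,t)$ and divide $[0,1]$ into $N>5$ equal intervals. By the same two results, the state at time $(t-\tau)n^3$ can be coupled with a sample from $\mu$ so that, with probability at least $1-\delta_a(t-\tau)-2/N-o(1)$, the two densities lie in the same interval, and this interval is neither the first nor the last. Lemma \ref{lem_forget} with $\varepsilon=1/N$ gives
\[
\limsup\|P_{tn^3}(A_n,\cdot)-\mu\|_{\TV}\le\delta_a(t-\tau)+\frac2N+\frac1{N\tau}.
\]
Letting $N\to\infty$ and then $\tau\to0$ proves the first part of (ii). The second part follows from \eqref{profile}, by passing to subsequences along which the density of the worst initial state converges.

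A reversible chain satisfies $e^{-s\,\gap}\le2d(s)$ for all $s$, see \cite{LP}. Hence $\liminf n^3\gap\ge-t^{-1}\log(2\delta_0(t))$, and the right side tends to $\pi^2$ as $t\to\infty$.

For the reverse bound we use the test function $\cos(\pi f)$. By Theorem \ref{thm1} its variance tends to $1/2$. By \eqref{Xrates} its Dirichlet form is at most
\[
n^{-3}\big(\pi^2\,\E_\mu\sin^2(\pi f)+o(1)\big)=n^{-3}\big(\pi^2/2+o(1)\big).
\]
This proves (iii). \qed

\section{Proof of Theorem \ref{thm4}}\label{sec_pf4}

Let $A(t)$ and $B(t)$ be the coupled chains started from the empty and the complete graph. Every other copy lies between them, so $d(t)\le\Prob(A(t)\ne B(t))$. Subsection \ref{ss_descent} shows that $B$ reaches low density at time $T$. Subsection \ref{ss_contract} shows that the two chains then meet within time $o(T)$.

\subsection{The descent}\label{ss_descent}

Let $\eta=n^{-1/5}$. By \eqref{Xrates}, the chain $B$ satisfies
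\[
X(t)=mn-\Delta t+\int_0^t(C_I-C_E)\,ds+M(t),
\]
where $M$ is a martingale. Doob's inequality gives $\sup_{t\le3T}|M(t)|=O_P(n^{3/2})$, which is $o_P(\eta n^2)$.

Up to time $\sqrt n$ we have $f=1-o_P(\eta)$. After that time, Lemma \ref{lem_deg} (iii) shows that w.o.p.\ $C_I=0$ while $f\ge2\eta$, and $C_E=0$ while $f\le1-2\eta$. To bound $f(t)$ from above, take the increment of $X$ since the last time at which $f<2\eta$, or since time $\sqrt n$ if there is none. To bound it from below, take the increment since the last time at which $f>1-2\eta$. With probability tending to one we obtain
\begin{equation}\label{descent}
|f(t)-(1-t/T)_+|\le3\eta\qquad\text{for all }t\le3T .
\end{equation}
This proves (i). Since $f\to0$ in probability under $\mu$ by Theorem \ref{thm2}, it also proves $d((1-\varepsilon)T)\to1$.

Put $L=4n^{9/10}$ and $T_1=T+3n$. Let $\cG$ be the set of states in which every column has at most $L$ edges. By \eqref{descent} and Lemma \ref{lem_deg} (ii), applied with $3\eta$,
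\begin{equation}\label{inG}
\Prob\big(A(t),B(t)\in\cG\text{ for all }t\in[T_1,3T]\big)\to1 .
\end{equation}

\subsection{Contraction at low density}\label{ss_contract}

The drift of $X(B)-X(A)$ comes only from idle vertices. We modify $X$ so that all introverts of small degree contribute. Let
\[
K=n^{1/20},\qquad q=1-1/K,\qquad D_*=2LK\log^2n,
\]
\[
G=X+(K-1)\sum_iq^{k_i},\qquad Q=\sum_{i:\,k_i\le K\log^2n}q^{k_i}.
\]
Adding an edge to a row of degree $k$ increases $G$ by $1-q^{k+1}$, which lies in $[1/K,1]$. So for $A\le B$ the difference $H=G(B)-G(A)$ satisfies
\begin{equation}\label{HD}
D/K\le H\le D .
\end{equation}

\begin{lemma}\label{lem_G}
Let $n$ be large and let $A\le B$ belong to $\cG$.
\begin{enumerate}[(i)]
\item We have $\cL G(A)\le-\Delta/2+2Q(A)/K$.
\item If $D\ge D_*$, then $\cL G(B)-\cL G(A)\le-Q(A)H/(3m^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\cG$ no extrovert is idle, so the rates $r_i$ of \eqref{uprates} add up to $n$. Hence
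\begin{equation}\label{LG}
\cL G=\sum_ir_i(1-q^{k_i+1})-\sum_i(1-q^{k_i})=-\Delta+\sum_iq^{k_i}(1-qr_i).
\end{equation}

(i) We have $r_i\ge(n-k_i)/m$. If $k_i\le K\log^2n$, this gives
\[
1-qr_i\le\frac1K+\frac{\Delta+k_i}m\le\frac2K .
\]
The other rows contribute at most $me^{-\log^2n}\le\Delta/2$ to \eqref{LG}.

(ii) Fix a row $i$. Write $k=k_i(A)$, $b=k_i(B)-k$, and
\[
\tilde r=\sum_{j:A_{ij}=0}\frac1{p_j(B)},\qquad \alpha=1-q\tilde r .
\]
Since $\tilde r\le n/(m-L)=1+O(n^{-1/10})$, we have $\alpha\ge1/(2K)$. Also $r_i(B)\ge\tilde r-2b/n$. Therefore
\[
q^{b}\big(1-qr_i(B)\big)\le q^b\alpha\,(1+4Kb/n)\le\alpha\,e^{-b/K+4Kb/n}\le\alpha .
\]

The numbers $p_j(A)-p_j(B)$ lie in $[0,L]$ and add up to $D$. So
\[
\tilde r-r_i(A)\ge\frac1{m^2}\sum_{j:A_{ij}=0}\big(p_j(A)-p_j(B)\big)\ge\frac{(D-kL)_+}{m^2}.
\]
By the last two displays, the $i$th term of \eqref{LG} is smaller for $B$ than for $A$ by at least $q^{k+1}(D-kL)_+/m^2$. If $D\ge D_*$ and $k\le K\log^2n$, then $D-kL\ge D/2$. Summing over $i$ and using \eqref{HD} proves (ii).
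\end{proof}

Fix $\varepsilon\in(0,1/2)$ and put $T_2=T_1+\varepsilon T$. On $\cG$ we have $0\le G\le nL+Km=o(n^2)$. The martingale part of $G(A(t))$ over $[T_1,T_2]$ is $O_P(\sqrt{nT})=o_P(n^2)$. So \eqref{inG} and Lemma \ref{lem_G} (i) show that, with probability tending to one,
\begin{equation}\label{intQ}
\int_{T_1}^{T_2}Q(A(t))\,dt\ge\varepsilon Kn^2/5 .
\end{equation}

Let $\tau$ be the first time $t\ge T_1$ at which $D(t)<D_*$ or $B(t)\notin\cG$. By Lemma \ref{lem_G} (ii), the process
\[
H(t)\exp\Big(\frac1{3m^2}\int_{T_1}^tQ(A(s))\,ds\Big),\qquad t\ge T_1,
\]
stopped at $\tau$, is a nonnegative supermartingale. Its initial value is at most $mn$, and $H\ge1$ before $\tau$ by \eqref{HD}. So the probability that $\tau>T_2$ and \eqref{intQ} holds is at most $mn\,e^{-\varepsilon K/20}$, which tends to zero. In view of \eqref{inG}, with probability tending to one $D$ drops below $D_*$ by time $T_2$.

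Finally, the strong Markov property and Lemma \ref{lem_coup} (i) give
\[
d(T_2+\varepsilon T)\le\frac{nD_*}{\varepsilon T}+o(1)\le\frac{8\Delta\log^2n}{\varepsilon\,n^{1/20}}+o(1)\to0,
\]
because $\Delta\le n^{1/25}$. We have $T_2+\varepsilon T=(1+2\varepsilon+o(1))T$, and $\varepsilon$ is arbitrary. This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BM} A.~Bar and D.~Mukamel. Mixed-order phase transition in a one-dimensional model. \emph{Phys. Rev. Lett.} 112, 015701, 2014.

\bibitem{BDZ} K.~E.~Bassler, D.~Dhar and R.~K.~P.~Zia. Networks with preferred degree: a mini-review and some new results. \emph{J. Stat. Mech.}, P07013, 2015. arXiv:1506.05688.

\bibitem{BLSZ} K.~E.~Bassler, W.~Liu, B.~Schmittmann and R.~K.~P.~Zia. Extreme Thouless effect in a minimal model of dynamic social networks. \emph{Phys. Rev. E} 91, 042102, 2015. arXiv:1504.06927.

\bibitem{EZBZ} M.~Ezzatabadipour, W.~Zhang, K.~E.~Bassler and R.~K.~P.~Zia. Fluctuations and correlations in a model of extreme introverts and extroverts. arXiv:1910.00141, 2019.

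\bibitem{Ledoux} M.~Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.

\bibitem{LLP} D.~A.~Levin, M.~J.~Luczak and Y.~Peres. Glauber dynamics for the mean-field Ising model: cut-off, critical power law, and metastability. \emph{Probab. Theory Related Fields} 146, 223--265, 2010.

\bibitem{LP} D.~A.~Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.

\bibitem{LGBSZ} W.~Liu, F.~Greil, K.~E.~Bassler, B.~Schmittmann and R.~K.~P.~Zia. Modeling interacting dynamic networks: III. Extraordinary properties in a population of extreme introverts and extroverts. arXiv:1408.5421, 2014.

\bibitem{LSZ} W.~Liu, B.~Schmittmann and R.~K.~P.~Zia. Extraordinary variability and sharp transitions in a maximally frustrated dynamic network. \emph{EPL} 100, 66007, 2012. arXiv:1212.0576.

\bibitem{MM} J.~McKenna and D.~Mitra. Integral representations and asymptotic expansions for closed Markovian queueing networks: normal usage. \emph{Bell System Tech. J.} 61, 661--683, 1982.

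\bibitem{Rath} B.~R\'ath. Time evolution of dense multigraph limits under edge-conservative preferential attachment dynamics. \emph{Random Structures Algorithms} 41, 365--390, 2012.

\bibitem{Thouless} D.~J.~Thouless. Long-range order in one-dimensional Ising systems. \emph{Phys. Rev.} 187, 732--733, 1969.

\bibitem{ZZEB} R.~K.~P.~Zia, W.~Zhang, M.~Ezzatabadipour and K.~E.~Bassler. Exact results for the extreme Thouless effect in a model of network dynamics. \emph{EPL} 124, 60008, 2018. arXiv:1809.00373.

\end{thebibliography}

\end{document}
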